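\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Polynomial and Sharp Estimates on the Singular Strata of Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Alexandrov space with curvature $\ge -1$. Li and Naber bounded the measure $\cH^k(\cS^k_\epsilon\cap B_1)$ of its $(k,\epsilon)$-singular set by a constant $C(n,\epsilon)$, and conjectured the bound $C(n)\epsilon^{1-(n-k)}$. We prove the bound $\epsilon^{-M(n)}$ for every $X$ and every $k$, with no assumption on volume or boundary. We also prove the conjecture and its stronger summable form, in every codimension, on almost Euclidean balls. Thus in any Alexandrov space the conjectured rate holds locally on an open set containing all regular points. The exponent is optimal already in this setting. Near strongly singular points the conjectured exponent remains open.
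\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $\Alex^n(\kappa)$ for the class of $n$-dimensional Alexandrov spaces of curvature at least $\kappa$. For $X\in\Alex^n(\kappa)$ and $0\le k\le n-1$, the stratum $\cS^k$ consists of the points $x$ whose tangent cone $T_x$ has no isometric factor $\R^{k+1}$. We put $\cS^{-1}=\varnothing$. The Hausdorff dimension of $\cS^k$ is at most $k$ \cite{BGP}, but its $k$-dimensional measure can be infinite. This paper asks how fast that measure grows as weaker and weaker singularities are admitted.

\begin{definition}[Quantitative singular sets, \cite{LN}]
A ball $B_r(x)$ is \emph{$(k,\epsilon)$-splitting} if it lies within Gromov--Hausdorff distance $\epsilon r$ of an $r$-ball in a metric product $\R^k\times Z$. Let $\cS^k_{\epsilon,r}$ be the set of $x$ for which $B_r(x)$ is not $(k+1,\epsilon)$-splitting, and let $\cS^k_\epsilon=\bigcap_{0<r\le1}\cS^k_{\epsilon,r}$.
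\end{definition}

Li and Naber \cite{LN} proved that $\cS^k$ is countably $k$-rectifiable, and that $\cH^k(\cS^k_\epsilon\cap B_1(p))\le C(n,\epsilon)$ for $X\in\Alex^n(-1)$. Their covering argument is iterated once for each bad scale and gives no polynomial rate in $\epsilon$. They conjectured that
\begin{equation}\label{conj1}
\cH^k(\cS^k_\epsilon\cap B_1(p))\le C(n)\,\epsilon^{1-(n-k)},
\end{equation}
and more strongly that, with $\epsilon_i=2^{-i}$,
\begin{equation}\label{conj2}
\sum_{i\ge0}\epsilon_{i+1}^{\,n-k-1}\,\cH^k\big((\cS^k_{\epsilon_{i+1}}\setminus\cS^k_{\epsilon_i})\cap B_1(p)\big)\le C(n).
\end{equation}
An integral form of \eqref{conj2} is proposed in \cite{Li23}.

For surfaces these inequalities come from the Gauss--Bonnet formula. For $k=n-2$ and noncollapsed limits of manifolds, they follow from Petrunin's bound on the scalar curvature integral \cite{Pet09} and the work of Lebedeva and Petrunin \cite{LP}, as noted in \cite{Li23}. Recent work on curvature integrals \cite{Li26,JL,Hu} also concerns quantities of codimension two. For $k=0$ and nonnegative curvature, see Perelman's bound $2^n$ on the number of extremal points, presented in \cite{Le}, and the bound on narrow points in \cite{Sh}. For $k\le n-3$ we know of no earlier polynomial bound.

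Our first theorem gives one for all Alexandrov spaces.

\begin{theorem}[Polynomial estimate]\label{t:poly}
For every $n$ there is $M(n)$ such that for all $(X,p)\in\Alex^n(-1)$, $0\le k\le n-1$ and $0<\epsilon\le\frac12$,
\[
\cH^k(\cS^k_\epsilon\cap B_1(p))\le \epsilon^{-M(n)}.
\]
\end{theorem}

The sharp estimate is best stated in terms of angles.

\begin{definition}[Angle defect]
If $x\in\cS^k\setminus\cS^{k-1}$, write $T_x=\R^k\times C(\Sigma)$ and put $\theta(x)=\pi-\diam\Sigma\in(0,\pi]$. Let
$\Theta^k_\epsilon=\{x\in\cS^k\setminus\cS^{k-1}:\theta(x)\ge\epsilon\}$.
\end{definition}

The function $\theta$ is Borel. Lemma \ref{l:split} shows that $\cS^k_\epsilon\subseteq\Theta^k_{c\epsilon}$ up to the $\cH^k$-null set $\cS^{k-1}$.

\begin{theorem}[Sharp estimate]\label{t:sharp}
There are $\delta(n)>0$ and $C(n)$ with the following property. If $(X,p)\in\Alex^n(-1)$ and $B_2(p)$ is $(n,\delta)$-splitting, then for every $0\le k\le n-1$,
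\[
\int_{\cS^k\cap B_1(p)}\theta^{\,n-k-1}\,d\cH^k\le C(n).
\]
In particular \eqref{conj1} and \eqref{conj2} hold on $B_1(p)$.
\end{theorem}

No smoothability is assumed, and the singular set may be dense in $B_1(p)$.

\begin{corollary}[Local form of the conjectures]\label{c:local}
For every $(X,p)\in\Alex^n(-1)$ and $0<r\le1$,
\[
\int_{(\cS^k\cap B_1(p))\setminus\cS^{n-1}_{\delta,r}}\theta^{\,n-k-1}\,d\cH^k\le C(n)\,r^{k-n}.
\]
Moreover, $\theta^{\,n-k-1}$ is locally $\cH^k$-integrable on $\cS^k\cap U$, where $U$ is an open set containing all regular points. If $\partial X=\varnothing$, then $\dim_{\cH}(X\setminus U)\le n-2$.
\end{corollary}

\begin{theorem}[Optimality]\label{t:example}
For $0\le k\le n-2$, the exponent $n-k-1$ in Theorem \ref{t:sharp} cannot be replaced by a smaller one, however small $\delta$ is.
\end{theorem}

\begin{remark}
We do not prove \eqref{conj1} and \eqref{conj2} in full. The proof of Theorem \ref{t:sharp} needs coordinates with a convex control function, and we have not constructed these uniformly near $X\setminus U$ or on collapsed spaces. There we obtain only Theorem \ref{t:poly}, whose exponent comes from a compactness argument and is not explicit.
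\end{remark}

\section{Outline of the Proof}

The two main theorems have independent proofs, which share only Section \ref{s:cones}.

For Theorem \ref{t:sharp} we use distance coordinates. There is a convex function $\psi$ whose second differences bound the distance between coordinate midpoints and geodesic midpoints. This idea comes from Perelman's DC structure \cite{Per}. After slicing, we must count points in dimension $m=n-k$. At a point of defect $\theta$ the subdifferential $\partial\psi$ has volume at least $c\theta^m$, so $\sum\theta^m\le C$. This is the familiar count of singularities of a convex function \cite{AAC}, and it misses the conjecture by one power of $\theta$.

To gain that power, we replace two factors in the Monge--Amp\`ere measure $(D^2\psi)^m$ by the \emph{linear part} $K$ of the curvature tensor. The expression $K\wedge(D^2\psi)^{m-2}$ is a divergence, so its total mass is bounded. A singular point contributes about $\theta\cdot\theta^{m-2}$ to it. Our models are the Chern--Levine--Nirenberg inequality \cite{CLN} and Demailly's inequalities for Lelong numbers \cite{De}. For smooth metrics, linearized curvature is also used in \cite{Hu}, to estimate scalar curvature integrals.

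The difficulty is that $K$ is only a distribution, and that it has no sign. In Section \ref{s:lin} we derive from triangle comparison a lower bound for $K$ which is invariant under affine changes of coordinates. In Section \ref{s:sharp} we apply it on ellipsoids adapted to $\psi$. The errors then add up to the Monge--Amp\`ere mass of $\psi$, which is bounded.

For Theorem \ref{t:poly} we order the limits of counterexamples by the existence of noncontracting maps, and choose a maximal one. It is a cone $\R^j\times Y'$. By maximality, the estimate holds on any ball below the scale at which the space stops resembling this cone. It remains to count such balls. Along $\R^j$ we separate them by approximate subdifferentials of a concave function. Across scales we use the monotonicity of packing numbers, as in \cite{LN}. Each step costs only a power of $\epsilon$. This is Section \ref{s:poly}. The example for Theorem \ref{t:example} is in Section \ref{s:example}.

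We write $|xy|$ for distance, $\tilde\angle$ for comparison angles, and $\uparrow_x^y$ for the direction at $x$ of a shortest path to $y$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

\section{Almost Opposite Directions}\label{s:cones}

Let $Y$ be a nonnegatively curved Alexandrov cone with vertex $o$. Put $|a|=|oa|$ and $\langle a,b\rangle=|a||b|\cos\angle aob$. We use the following facts from \cite{BGP,Pet07}.
\begin{enumerate}
\item[(F1)] The function $\langle a,\cdot\rangle$ is convex and $|a|$-Lipschitz. Triangles in the space of directions have perimeter at most $2\pi$.
\item[(F2)] From every point and in every direction there starts a quasigeodesic. This is a unit speed curve $\gamma:[0,\infty)\to Y$ such that $|q\gamma(t)|^2-t^2$ is concave for each $q$. Letting $q\to\infty$ along a ray from $o$ shows that $\langle a,\gamma(t)\rangle$ is convex.
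\item[(F3)] Suppose that the largest angle which a direction makes with $a\ne o$ is $\pi-\alpha>\pi/2$. Then the gradient $a^*$ of $-\langle a,\cdot\rangle$ at $o$ makes this angle with $a$, has length $|a|\cos\alpha$, and satisfies $\langle a,\cdot\rangle+\langle a^*,\cdot\rangle\ge0$.
\end{enumerate}

\begin{lemma}\label{l:lip}
Let $\mu$ be a midpoint of $a_+,a_-\in Y$, and let $\angle a_+oa_-=\pi-\alpha$. Then
\[
\big||a_+|-|a_-|\big|\le2|\mu|,\qquad \alpha\min|a_\pm|\le\pi|\mu|,
\]
and $b=\langle a_+,\cdot\rangle+\langle a_-,\cdot\rangle$ is $6|\mu|$-Lipschitz.
\end{lemma}

\begin{proof}
The inequalities follow from $4|\mu|^2=(|a_+|-|a_-|)^2+4|a_+||a_-|\sin^2(\alpha/2)$. By (F1), $|\angle a_+oq+\angle qoa_--\pi|\le\alpha$ for all $q$. Hence $|b(q)|\le6|\mu||q|$. Along a quasigeodesic $b$ is convex and grows at rate at most $6|\mu|$, so its initial derivative is at most $6|\mu|$. By (F2) this bounds every directional derivative of $b$.
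\end{proof}

The linear dependence in the next lemma is needed for the sharp exponent. For related linear estimates near the round sphere, see \cite{JL}.

\begin{lemma}[Linear splitting]\label{l:split}
There is $c>0$ such that $\cS^k_\epsilon\setminus\cS^{k-1}\subseteq\Theta^k_{c\epsilon}$.
\end{lemma}

\begin{proof}
Let $T_x=\R^k\times Y$ and $\alpha=\theta(x)$. It suffices to show that the unit ball of $T_x$ is $C\alpha$-close to a ball in a product $\R^{k+1}\times Z$. We may assume that $\alpha$ is small. Choose unit vectors $\xi_\pm\in Y$ at angle $\pi-\alpha$. Put $u_\pm=\langle\xi_\pm,\cdot\rangle$ and $u=u_+$. Let $Z=\{u=0\}\subset Y$, with the restricted metric.

Both $u_\pm$ are convex, and their sum is $3\alpha$-Lipschitz by Lemma \ref{l:lip}. So the slope of $u$ varies by $O(\alpha)$ along any shortest path. From every point of $Y$ there is a ray along which $u_+$ increases at unit rate, and likewise for $u_-$. Call a segment of such a ray a \emph{track}, and orient it so that $u$ increases. At an interior point of a track $\gamma$ the tangent cone splits, and $du=\langle\dot\gamma,\cdot\rangle+O(\alpha)$ on unit vectors. Therefore
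\[
\langle\dot\gamma,\uparrow_{\gamma(t)}^q\rangle=\frac{u(q)-u(\gamma(t))}{|q\gamma(t)|}+O(\alpha),\qquad (u\circ\gamma)'=1+O(\alpha).
\]
For tracks $\gamma,\gamma_1$, the first variation inequality in both time directions now gives, almost everywhere,
\begin{equation}\label{e:track}
\frac d{dt}|\gamma\gamma_1|=O(\alpha),\qquad
\frac d{dt}\Big(|q\gamma|^2-(u(q)-u(\gamma))^2\Big)=O(\alpha)|q\gamma|.
\end{equation}

Let $q\in Y$ correspond to $(u(q),z)\in\R\times Z$ if $q$ and $z$ lie on a common track. Every point of either space takes part in this correspondence. Take two corresponding pairs $(q,z)$ and $(q',z')$ in a fixed bounded region.

If $u(q)$ and $u(q')$ have the same sign, slide $q$ and $q'$ simultaneously along their tracks until one of them reaches $Z$. By \eqref{e:track}, their distance and the difference of their $u$-values change by $O(\alpha)$. So we may assume $u(q)u(q')\le0$. Both points then reach $Z$ in time $O(|qq'|)$. Sliding them one after the other gives
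\[
|qq'|^2=(u(q)-u(q'))^2+|zz'|^2+O(\alpha)|qq'|^2 .
\]
Thus the correspondence has distortion $O(\alpha)$ on bounded sets, and it pairs the vertices. Take its product with $\R^k$. Both spaces are invariant under dilations, so their unit balls are $O(\alpha)$-close.
\end{proof}

\section{Controlled Maps and Linearized Curvature}\label{s:lin}

\subsection{Controlled maps}

For a function $\psi$ on $\R^m$ put $\Delta_v\psi(y)=\psi(y+v)+\psi(y-v)-2\psi(y)$.

\begin{definition}[Controlled map]
Let $X$ have curvature at least $\kappa\le0$, and let $\Omega\subseteq\R^m$ be open and convex. A Lipschitz map $\Phi:\Omega\to X$ is \emph{controlled} by a convex function $\psi$ if the following hold.
\begin{enumerate}
\item[(i)] Either $\kappa=0$ or $\sqrt{-\kappa}\diam\Phi(\Omega)\le1$.
\item[(ii)] Whenever $y\pm v\in\Omega$, the points $a_\pm=\Phi(y\pm v)$ have a midpoint $\mu$ with
\[
|\mu\,\Phi(y)|+\sqrt{-\kappa}\,|a_+a_-|^2\le\Delta_v\psi(y).
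\]
\end{enumerate}
\end{definition}

Control is preserved by affine changes of variables, by restriction to affine subspaces, and by adding an affine function to $\psi$. It is also preserved when the metric of $X$ and $\psi$ are multiplied by the same constant.

\begin{lemma}[Controlled charts]\label{l:chart}
Under the hypotheses of Theorem \ref{t:sharp}, let $x_0\in B_1(p)$ and enlarge $X$ by a suitable factor $C(n)$. Then there is a $2$-bi-Lipschitz homeomorphism $\Phi$ from $B_4\subset\R^n$ onto an open set, with $\Phi(0)=x_0$. It is controlled by a $C$-Lipschitz function $\psi$ with $\Delta_v\psi\ge|v|^2$. At every $y$ it has a differential $d_y\Phi:\R^n\to T_{\Phi(y)}$, which is a positively homogeneous $2$-bi-Lipschitz bijection.
\end{lemma}

\begin{proof}
Fix a small $\delta_1(n)$. If $\delta$ is small enough, then after rescaling the curvature is at least $-\delta_1^2$, and $x_0$ has an $(n,\delta_1)$-strainer $(a_i,b_i)$ of length at least $1/\delta_1$. Put $f_i=|a_i\,\cdot|-|a_ix_0|$ and $f_0=\sum_i|b_i\,\cdot|$.

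By \cite[Lemma 5.6 and Theorem 9.4]{BGP}, $F=(f_1,\dots,f_n)$ is a $2$-bi-Lipschitz homeomorphism from $B_{20}(x_0)$ onto an open set containing $B_4$. Moreover $f_0+f_1+\dots+f_n$ is $\frac14$-Lipschitz there. Each $f_i$ satisfies $f_i''\le1$ along shortest paths. In particular $F$ has a differential at every point, and this differential is a bijection because it is a limit of rescalings of $F$. Let $\Phi=F^{-1}$ and $\phi=f_0\circ\Phi$.

Let $\mu$ be a midpoint of $\Phi(y\pm v)$, and put $e=F(\mu)-y$. Semiconcavity gives $e_i\ge-2|v|^2$, hence $\sum e_i\ge|e|-C|v|^2$. Applying it also to $f_0$, we get
\[
\tfrac12\Delta_v\phi(y)-2|v|^2\le f_0(\mu)-\phi(y)\le-\sum e_i+\tfrac12|e|\le-\tfrac12|e|+C|v|^2 .
\]
Since $|\mu\,\Phi(y)|\le2|e|$, we can take $\psi=-2\phi+C|y|^2$.
\end{proof}

\subsection{Energy of segments}

Let $\Phi$ be controlled by $\psi$, and write $d(y,y')=|\Phi(y)\Phi(y')|$. Let $\cE(y,y')$ be the energy $\int_0^1|\dot\gamma|^2$ of the curve $\gamma(t)=\Phi(y+t(y'-y))$. Let $\omega(y,y')$ be the total increase of the derivative of $t\mapsto\psi(y+t(y'-y))$ on $(0,1)$. For a parallelogram with vertices $y\pm v$ and $y\pm w$, put
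\[
D(y;v,w)=\cE(y-v,y+v)+\cE(y-w,y+w)-\sum_{\pm,\pm}\cE(y\pm v,y\pm w).
\]

\begin{lemma}\label{l:energy}
The following hold, with a universal constant $C$.
\begin{enumerate}
\item[(i)] $0\le\cE(y,y')-d(y,y')^2\le C\omega(y,y')^2$.
\item[(ii)] $D(y;v,w)\ge-C\sum\omega^2$, where the sum runs over the four sides and the two diagonals.
\item[(iii)] There is a bounded measurable field $g$ of quadratic forms, defined on a set $\Omega'$ of full measure, with the following property. If almost every point of a segment lies in $\Omega'$, then its energy is its $g$-energy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a midpoint of $a$ and $b$. If $q,a,b$ lie in a set of diameter $\ell\le C/\sqrt{-\kappa}$, then comparison gives
\begin{equation}\label{e:comp}
2|qa|^2+2|qb|^2\le|ab|^2+4|q\mu|^2+C|\kappa|\ell^2|ab|^2 .
\end{equation}
Taking $q=\Phi(y)$ and using control, we get
\[
2d(y,y+v)^2+2d(y,y-v)^2\le d(y-v,y+v)^2+C(\Delta_v\psi(y))^2 .
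\]
Let $\cE_i$ be the discrete energy of the $i$-th dyadic subdivision of $[y,y']$. On a dyadic interval of length $2^{-i}$, the second difference of $\psi$ is at most $2^{-i}$ times the increase of its derivative over that interval. Hence $0\le\cE_{i+1}-\cE_i\le C2^{-i}\omega(y,y')^2$. Since $\cE_0=d(y,y')^2$ and $\cE_i\to\cE$, this proves (i).

Let $\mu$ and $\nu$ be the controlled midpoints of $\Phi(y\pm v)$ and $\Phi(y\pm w)$. Apply \eqref{e:comp} to the second pair with $q=\Phi(y\pm v)$, and then to the first pair with $q=\nu$. Since $|\mu\nu|\le\Delta_v\psi(y)+\Delta_w\psi(y)$, we obtain
\begin{equation}\label{e:cross}
\sum_{\text{sides}}d^2\le\sum_{\text{diagonals}}d^2+C\big(\Delta_v\psi(y)+\Delta_w\psi(y)\big)^2 .
\end{equation}
Together with (i), this proves (ii).

By Kirchheim's theorem \cite{Ki}, for almost every $y$ there is a seminorm with $d(y+v,y+w)=\|v-w\|_y+o(|v|+|w|)$. Let $\Omega'$ be the set of such $y$ at which $\psi$ is also differentiable. There \eqref{e:cross} gives $\|v+w\|^2+\|v-w\|^2\le2\|v\|^2+2\|w\|^2$. Replacing $(v,w)$ by $(v+w,v-w)$ gives the opposite inequality. So $g_y=\|\cdot\|_y^2$ is a quadratic form, and (iii) follows.
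\end{proof}

If $\psi$ is $L$-Lipschitz on $B_2$ and $|u|\le\frac14$, then $\omega(y,y+u)\le2L|u|$. Also $\omega(y,y+u)=\partial_u\psi(y+u)-\partial_u\psi(y)$ for almost every $y$, and the integral of this difference over a ball is $O(L|u|^2)$. Hence
\begin{equation}\label{e:omega}
\int_{B_{7/4}}\omega(y,y+u)^2\,dy\le CL^2|u|^3 .
\end{equation}

\subsection{Linearized curvature}

For constant vectors $v,w$, define the distribution
\[
K(v,w)=2\partial_v\partial_w\,g(v,w)-\partial_v^2\,g(w,w)-\partial_w^2\,g(v,v).
\]
For a smooth metric, this is twice the part of $R(v,w,w,v)$ that is linear in the second derivatives of $g$.

Let $P(s,t)=(1-|s|-|t|)_+$, which has integral $\frac23$. Define the averaging operator
\[
A_rf(y)=\tfrac32\iint P(s,t)f(y+rsv+rtw)\,ds\,dt .
\]
Let $\beta$ be the measure $ds$ on the boundary of the square $|s|+|t|\le1$. Then $P_{st}=\operatorname{sgn}(st)\beta$. Also, $P_{ss}$ is $\beta$ minus twice the length measure on the diagonal $s=0$, and similarly for $P_{tt}$. Integration by parts therefore gives
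\begin{equation}\label{e:DK}
D(y;rv,rw)=\tfrac23r^4\,A_rK(v,w)(y)\qquad\text{for almost every }y.
\end{equation}
Both sides are linear in $g$, so the identity extends from smooth to bounded $g$.

\begin{proposition}[Local lower bound]\label{p:lower}
Let $\Phi$ be controlled on $B_2\subset\R^m$ by an $L$-Lipschitz function. Let $|v|,|w|\le1$, and let $0\le\varphi\in C^2_c(B_1)$. Then
\[
\langle K(v,w),\varphi\rangle\ge-C(m)L^2\|\varphi\|_{C^2}.
\]
The constant does not depend on the Lipschitz constant of $\Phi$.
\end{proposition}

\begin{proof}
Write $K=K(v,w)$. By \eqref{e:DK}, Lemma \ref{l:energy}(ii) and \eqref{e:omega}, the negative part of $A_rK$ has $L^1(B_{3/2})$-norm at most $CL^2/r$. This blows up as $r\to0$, so we spread $\varphi$ over all scales with weights $r^2$.

Let $r_i=2^{-i-3}$, and let $K_i=A_{r_i}A_{r_{i+1}}\cdots K$. The infinite product is convolution with a probability measure supported in $\bar B_{2r_i}$. Thus $K_i=A_{r_i}K_{i+1}$, and the negative part of $K_i$ has $L^1(B_1)$-norm at most $CL^2/r_i$. Also $\int\varphi K_i\to\langle K,\varphi\rangle$.

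Normalize so that $\varphi\le1$ and $\|D^2\varphi\|\le1$. Then $\sqrt\varphi$ is $1$-Lipschitz. Put $\varphi_i=(\varphi-64r_i^2)_+$, so that $\varphi_0=0$. We claim that
\begin{equation}\label{e:tele}
0\le\varphi_{i+1}-A_{r_i}\varphi_i\le65r_i^2 .
\end{equation}
Write $r=r_i$, and note that $|A_r\varphi-\varphi|\le r^2$. This gives the upper bound. If $\varphi(y)\ge81r^2$, then $\varphi_i=\varphi-64r^2$ on $B_r(y)$, so $A_r\varphi_i(y)\le\varphi(y)-63r^2$. Otherwise $\varphi\le\varphi(y)+19r^2$ on $B_r(y)$, so $A_r\varphi_i(y)\le(\varphi(y)-45r^2)_+$. In both cases $A_r\varphi_i(y)\le\varphi_{i+1}(y)$, which proves the claim.

The operator $A_r$ is symmetric, so \eqref{e:tele} gives
\[
\int\varphi_{i+1}K_{i+1}-\int\varphi_iK_i=\int(\varphi_{i+1}-A_{r_i}\varphi_i)K_{i+1}\ge-CL^2r_i .
\]
Similarly $\int(\varphi-\varphi_i)K_i\ge-CL^2r_i$. Now sum over $i$ and let $i\to\infty$.
\end{proof}

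For $\varphi\in C_c^2$ and a $C^2$ field $A$ of symmetric matrices, define
\[
\cK(\varphi,A)=2\int g_{kl}\,\partial_i\partial_j\big[\varphi\,(A^{ik}A^{jl}-A^{ij}A^{kl})\big]\,dy .
\]
If $A=\sum_ac_a\,v_a\otimes v_a$ with constant vectors $v_a$, then
\begin{equation}\label{e:decomp}
\cK(\varphi,A)=\sum_{a,b}\langle K(v_a,v_b),\varphi c_ac_b\rangle .
\end{equation}
Fix a smooth, radial, nonincreasing function $\zeta\ge0$ supported in $B_{1/2}$, with $\zeta(0)=1$. Put
\[
s(\Phi)=\cK(\zeta,I).
\]
This is a linearized total scalar curvature of $\Phi$.

\section{Sharp Estimates}\label{s:sharp}

Throughout this section $2\le m\le n$. We restrict the chart of Lemma \ref{l:chart} to a ball of radius $3$ in an affine $m$-plane, which we identify with $B_3\subset\R^m$. We keep the names $\Phi$ and $\psi$ for the restrictions, and extend $\psi$ to a convex $C$-Lipschitz function on $\R^m$.

\subsection{Adapted ellipsoids}

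We regularize $\psi$ by a logarithmic Laplace transform, as in the entropic barrier of Bubeck and Eldan \cite{BE}. Let $\psi^*$ be the Legendre transform of $\psi$. Its domain is bounded and has nonempty interior. For $T>0$ put
\[
\psi_T(y)=T\log\int e^{(\xi\cdot y-\psi^*(\xi))/T}\,d\xi .
\]
Let $\rho_y$ be the probability density proportional to the integrand, and let $Q_y$ be its covariance matrix. Then $|\nabla\psi_T|\le C$ and $H:=D^2\psi_T=Q/T$. The map $y\mapsto y+\nabla\psi_T(y)$ is injective, so
\begin{equation}\label{e:MA}
\int_{B_3}\det(I+H)\,dy\le C .
\end{equation}
For $y_0\in\bar B_2$, define \emph{adapted coordinates} $z$ by $y=y_0+\lambda TQ_{y_0}^{-1/2}z$. Here $\lambda=\lambda(m)$ is a small constant.

\begin{lemma}\label{l:adapted}
For small $T$, the following hold on the ellipsoid $|z|\le4$.
\begin{enumerate}
\item[(i)] The matrix $\hat H=Q_{y_0}^{-1/2}Q_yQ_{y_0}^{-1/2}$ satisfies $|\hat H-I|\le C\lambda$, with $C$ independent of $\lambda$. Its $C^2$-norm in $z$ is at most $C$.
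\item[(ii)] The function $\psi/T$ is within $C$ of an affine function.
\item[(iii)] The ellipsoid has diameter at most $C\sqrt T$ in the coordinates $y$.
\end{enumerate}
Consequently $z\mapsto\Phi(y)$, as a map $\hat\Phi:B_2\to T^{-1}X$, is controlled by a $C$-Lipschitz function.
\end{lemma}

\begin{proof}
We use two standard properties of a log-concave probability density $\rho$ on $\R^m$ with covariance $Q$; see \cite{BGVV}. First, the third and fourth cumulants of $\xi\cdot v$ are bounded by $CQ(v,v)^{3/2}$ and $CQ(v,v)^2$. Second, $c\le\sup\rho\cdot\sqrt{\det Q}\le C$.

The derivatives of $\psi_T$ are cumulants of $\rho_y$. So, by polarization, the first property gives
\[
|\partial_u\hat H(v,v)|\le C\lambda\,\hat H(v,v)\hat H(u,u)^{1/2}
\]
in the coordinates $z$, and an analogous bound on second derivatives. Integrating along rays from $z=0$ proves (i).

By (i), $\psi_T/T$ is within $C$ of an affine function. Since $\psi^{**}=\psi$, we have
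\[
(\psi-\psi_T)(y)=T\log\sup\rho_y=-\tfrac T2\log\det Q_y+O(T).
\]
By (i), this is constant up to $O(T)$ on the ellipsoid. This proves (ii). Statement (iii) follows from (ii) and the inequality $\Delta_v\psi\ge|v|^2$ on $B_3$. Finally, a convex function bounded by $C$ on $B_4$ is $C$-Lipschitz on $B_2$.
\end{proof}

\subsection{Summing the curvature}

Suppose that $\partial\psi(y)$ has nonempty interior. Let $Q(y)$ be the covariance of the uniform probability measure on $\partial\psi(y)$, and put
\[
\hat\Phi_y(z)=d_y\Phi\big(\lambda Q(y)^{-1/2}z\big)\in T_{\Phi(y)} .
\]

\begin{proposition}[Counting]\label{p:count}
Each $\hat\Phi_y$ with $y\in B_1$ is controlled by a positively homogeneous $C$-Lipschitz function. Moreover,
\[
\sum_y\sqrt{\det Q(y)}\,\big(1+|s(\hat\Phi_y)|\big)\le C,
\]
where the sum runs over all $y\in B_1$ at which $\partial\psi(y)$ has nonempty interior.
\end{proposition}

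\begin{proof}
Fix finitely many such points $p_1,\dots,p_N$, and let $T$ be small.

(Step 1: an upper bound.) Let $0\le\chi\in C_c^\infty(B_2)$ equal $1$ on $B_{3/2}$. Write $H^{ij}$ for the entries of $H^{-1}$. Up to sign, the tensor
\[
\mathsf M^{ijkl}=\det H\,(H^{ik}H^{jl}-H^{ij}H^{kl})
\]
consists of the minors of order $m-2$ of the Hessian $H$. It is therefore divergence free in $i$ and in $j$, and $|\mathsf M|\le C\det(I+H)$. Since $g$ is bounded, \eqref{e:MA} gives
\begin{equation}\label{e:upper}
\cK(\chi\det H,H^{-1})=2\int g_{kl}\mathsf M^{ijkl}\partial_i\partial_j\chi\le C .
\end{equation}

(Step 2: a lower bound.) Choose a maximal family of centers $y_\alpha\in\bar B_2$, containing the $p_i$, whose ellipsoids $|z|<\frac14$ are disjoint. This is possible by Lemma \ref{l:adapted}(iii). By Lemma \ref{l:adapted}(i), the ellipsoids $|z|<\frac23$ cover $\bar B_2$, and the ellipsoids $|z|<1$ have bounded overlap.

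Hence we can write $\chi=\sum\chi_\alpha$, where $\chi_\alpha\ge0$ is supported in $|z|<1$ and has $C^2$-norm at most $C$ in its adapted coordinates. We can also arrange that $\chi_\alpha\ge c$ on $|z|\le\frac12$ whenever $y_\alpha$ is one of the $p_i$.

Put $V_\alpha=\sqrt{\det Q_{y_\alpha}}$. Then $\det H\,dy=\lambda^mV_\alpha\det\hat H\,dz$, so \eqref{e:MA} gives $\sum V_\alpha\le C$. Let $\hat\cK$ be the functional $\cK$ of the map $\hat\Phi_\alpha$ from Lemma \ref{l:adapted}. Changing coordinates and rescaling the metric, we find
\[
\cK(\chi_\alpha\det H,H^{-1})=\lambda^{m-4}V_\alpha\,\hat\cK(\varphi_\alpha,\hat H^{-1}),\qquad\varphi_\alpha=\chi_\alpha\det\hat H .
\]

For small $\lambda$ we can write $\hat H^{-1}=\frac12I+\sum c_a\,v_a\otimes v_a$. Here the $v_a$ are the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, and the $c_a$ are positive affine functions of $\hat H^{-1}$. By \eqref{e:decomp} and Proposition \ref{p:lower},
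\[
\hat\cK(\varphi_\alpha,\hat H^{-1})\ge\tfrac14\hat\cK(\varphi_\alpha,I)-C\ge-C .
\]
If $y_\alpha=p_i$, then $\varphi_\alpha\ge c\zeta$. Applying Proposition \ref{p:lower} to $\varphi_\alpha-c\zeta$ improves the last bound to $c\,s(\hat\Phi_\alpha)-C$. Also $s(\hat\Phi_\alpha)\ge-C$, by the same proposition. Summing over $\alpha$ and using \eqref{e:upper}, we obtain
\begin{equation}\label{e:sumT}
\sum_{y_\alpha\in\{p_i\}}V_\alpha\big(1+|s(\hat\Phi_\alpha)|\big)\le C .
\end{equation}

(Step 3: the limit $T\to0$.) The function $\psi^*(\xi)-\xi\cdot p_i+\psi(p_i)$ is nonnegative and vanishes exactly on $\partial\psi(p_i)$. Hence $Q_{p_i}\to Q(p_i)$. The maps $\hat\Phi_\alpha$ centered at $p_i$ therefore converge to $\hat\Phi_{p_i}$, with bounded Lipschitz constants. Their control functions converge to the directional derivative of $\psi$ at $p_i$, written in the coordinates $z$, minus a linear function. This proves the first assertion.

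The tensors $g$ converge weakly. Indeed, $r^{-2}\cE(z,z+rv)$ is the average of $g(v,v)$ along a segment. By Lemma \ref{l:energy}(i) and \eqref{e:omega}, it differs from $r^{-2}d(z,z+rv)^2$ by $O(r)$ in $L^1$, uniformly in $T$. For fixed $r$, the latter function converges uniformly. Thus $s(\hat\Phi_\alpha)\to s(\hat\Phi_{p_i})$, and \eqref{e:sumT} passes to the limit.
\end{proof}

\subsection{The contribution of a cone}

\begin{lemma}\label{l:cone}
Let $Y=\R^k\times Y'$ be a nonnegatively curved cone, where $Y'=C(\Sigma)$. Let $\Psi:\R^m\to Y$ be Lipschitz and positively homogeneous. Assume that its component $\Psi':\R^m\to Y'$ is onto, and that $c|y|\le|\Psi'(y)|\le C|y|$.

Let $A$ be a symmetric matrix with eigenvalues $a_1\ge\dots\ge a_m>0$. Assume that $\hat\Psi=\Psi\circ A^{-1}$ is controlled by a positively homogeneous $C$-Lipschitz function $\hat\psi$. Then
\[
(\pi-\diam\Sigma)^{m-1}\le C\det A\,\big(1+|s(\hat\Psi)|\big).
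\]
\end{lemma}

\begin{proof}
Put $S=1+|s(\hat\Psi)|$, and define
\[
b_v=\langle\hat\Psi(v),\cdot\rangle+\langle\hat\Psi(-v),\cdot\rangle,\qquad
\cB(v,w)=b_v(\hat\Psi(w))+b_v(\hat\Psi(-w)).
\]
The function $\cB$ is symmetric. By control and Lemma \ref{l:lip}, $b_v$ is $C$-Lipschitz for $|v|\le1$.

(Step 1.) We show that $\cB(v,w)\le CS$ for $|v|,|w|\le1$.

The tensor $g$ of $\hat\Psi$ is homogeneous of degree zero. Integration in polar coordinates gives
\[
s(\hat\Psi)=2J\int_{S^{m-1}}\big(m\,g_z(z,z)-\tr g_z\big),\qquad J=-\int_0^\infty\zeta'(r)r^{m-2}\,dr>0 .
\]
Consider the mean of $D(0;v,w)$ over independent uniformly distributed unit vectors $v,w$. It is the integral of $g$ against an $O(m)$-equivariant matrix-valued measure on the sphere. Hence it is a linear combination of $\int g_z(z,z)$ and $\int\tr g_z$. It vanishes for $g=I$, so it is a dimensional multiple of $s(\hat\Psi)$.

By Lemma \ref{l:energy}(i), replacing energies by squared distances changes $D(0;v,w)$ by $O(1)$. Control gives $d(v,-v)^2=2|\hat\Psi(v)|^2+2|\hat\Psi(-v)|^2+O(1)$. The law of cosines now gives $D(0;v,w)=2\cB(v,w)+O(1)$. So the mean of $\cB$ is at most $CS$.

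Since $b_v$ is convex and $C$-Lipschitz, control shows that $b_v\circ\hat\Psi+C\hat\psi$ is convex. Thus
\[
w\mapsto\cB(v,w)+C\big(\hat\psi(w)+\hat\psi(-w)\big)
\]
is a seminorm, and on the unit sphere it differs from $\cB(v,\cdot)$ by $O(1)$. The maximum of a seminorm on the sphere is at most $C$ times its mean. Applying this first in $w$ and then in $v$ proves the assertion.

(Step 2.) The component $\hat\Psi'$ is also controlled by $\hat\psi$. The $\R^k$-components of $\hat\Psi(v)$ and $\hat\Psi(-v)$ have sum $O(1)$, so they contribute $O(1)$ to $\cB$. We may therefore replace $Y$ by $Y'$ and $\hat\Psi$ by $\hat\Psi'$. Put $\theta=\pi-\diam\Sigma$. If $a_m$ is bounded below by a dimensional constant, the lemma is trivial. So we assume that $a_m$ is small.

Let $v$ be a unit eigenvector for $a_m$, and put $\xi_\pm=\hat\Psi(\pm v)$. Then $|\xi_\pm|$ is comparable to $1/a_m$. Let $\pi-\alpha_0$ be the angle between $\xi_+$ and $\xi_-$. Let $\pi-\alpha$ be the largest angle that a direction makes with $\xi_+$. By Lemma \ref{l:lip},
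\begin{equation}\label{e:am}
\theta\le\alpha\le\alpha_0\le Ca_m .
\end{equation}

Let $\xi^*$ be the vector given by (F3) for $\xi_+$, so that $b^*=\langle\xi_+,\cdot\rangle+\langle\xi^*,\cdot\rangle\ge0$. By (F1), the angle between $\xi^*$ and $\xi_-$ is at most $2\alpha_0$. Their lengths differ by $O(1)$, so $|\xi^*\xi_-|\le C$. For $|w|\le1$ we get
\[
0\le b^*(\hat\Psi(w))\le b_w(\xi_+)+b_w(\xi^*)\le\cB(v,w)+C\le CS .
\]
The set $\hat\Psi(\bar B_1)$ contains the ball of radius $c/a_1$ about the vertex of $Y'$. Hence $b^*\le CSa_1$ on unit vectors. On a unit vector halfway between the directions of $\xi_+$ and $\xi^*$, the value of $b^*$ is
\[
|\xi_+|(1+\cos\alpha)\sin(\alpha/2)\ge c\alpha/a_m .
\]
So $\theta\le CSa_1a_m$. Combining this with \eqref{e:am} gives
\[
\theta^{m-1}\le CSa_1a_m^{m-1}\le CS\det A .\qedhere
\]
\end{proof}

\subsection{Slicing}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
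We return to the $n$-dimensional chart $\Phi,\psi$ of Lemma \ref{l:chart}. It suffices to bound the integral over $\Phi(B_1)$, since $C(n)$ such sets cover the original ball. All tangent cones there are homeomorphic to $\R^n$, so $\cS^{n-1}\setminus\cS^{n-2}$ does not meet this set. Thus we may assume $m=n-k\ge2$.

The set $E=B_1\cap\Phi^{-1}(\cS^k\setminus\cS^{k-1})$ is countably $k$-rectifiable \cite[Theorem 1.6]{LN}. At $\cH^k$-almost every $y\in E$ it has a tangent plane $\Pi$ along which $\psi$ is differentiable. Fix such a $y$, and write $T_{\Phi(y)}=\R^k\times Y'$.

The map $d_y\Phi$ is controlled by the directional derivative $\psi'(y;\cdot)$, which is linear on $\Pi$. So $d_y\Phi$ preserves midpoints on $\Pi$. It therefore maps $\Pi$ linearly into, and hence onto, the factor $\R^k\times\{o\}$.

Choose a coordinate projection $\pi:\R^n\to\R^k$ whose Jacobian on $\Pi$ is at least $\binom nk^{-1/2}$. Let $N=\ker\pi$, let $\Psi=d_y\Phi|_N$, and let $\Psi'$ be its $Y'$-component. The plane $N$ makes a definite angle with $\Pi$. Hence $c|w|\le|\Psi'(w)|\le2|w|$ on $N$.

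The map $\Psi'$ is onto. Indeed, for $q\in Y'$ the continuous map $t\mapsto\pi\big((d_y\Phi)^{-1}(t,q)\big)$ on $\R^k$ is at bounded distance from a linear isomorphism. So it has a zero, by Brouwer's theorem.

The subdifferential at $y$ of $\psi|_{y+N}$ has nonempty interior. Otherwise $\psi'(y;w)+\psi'(y;-w)=0$ for some nonzero $w\in N$. Then $o$ would be a midpoint of $\Psi'(\pm w)$, and $Y'$ would contain a line. So we can apply Lemma \ref{l:cone} on the slice $y+N$, with $A=\lambda^{-1}Q(y)^{1/2}$. It gives
\[
\theta(\Phi(y))^{m-1}\le C\sqrt{\det Q(y)}\,\big(1+|s(\hat\Phi_y)|\big).
\]

Let $E_\pi$ be the set of points for which the projection $\pi$ was chosen. By Proposition \ref{p:count}, the sum of $\theta^{m-1}$ over $E_\pi\cap\pi^{-1}(t)$ is at most $C$ for every $t$. The area formula now gives $\int_{E_\pi}\theta^{m-1}\,d\cH^k\le C$. Summing over $\pi$ proves the integral estimate.

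Finally, \eqref{conj1} and \eqref{conj2} follow from Lemma \ref{l:split}, since the sets in \eqref{conj2} are disjoint.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
If $x\notin\cS^{n-1}_{\delta,r}$, then Theorem \ref{t:sharp}, rescaled, bounds the integral over $B_{r/2}(x)$ by $Cr^k$. The set $B_1(p)\setminus\cS^{n-1}_{\delta,r}$ is covered by $Cr^{-n}$ such balls. Let $U$ be the union of these balls over all $x$ and $r$. Then $X\setminus U\subseteq\cS^{n-1}$, and $\cS^{n-1}=\cS^{n-2}$ if $\partial X=\varnothing$ \cite{BGP}.
\end{proof}

\section{Polynomial Estimates}\label{s:poly}

We shall use \emph{radial contraction} toward a point $q$. Choose a shortest path from $q$ to each $x\in\bar B_R(q)$, and send $x$ to the point of this path at distance $\frac sR|qx|$ from $q$. Suppose that the curvature is at least $-\delta$ and that $\delta R^2\le1$. By comparison, the resulting map $R^{-1}\bar B_R(q)\to s^{-1}\bar B_s(q)$ multiplies distances by at least $1-C\delta R^2$.

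We shall also use that a noncontracting map of a compact metric space to itself is a bijective isometry.

\subsection{Counting in a neck}

Let $Y$ be a nonnegatively curved cone of dimension at most $n$, and let $B$ be its closed unit ball. We say that $(q,s)$ is \emph{$\delta$-modelled on $Y$} if the pointed Gromov--Hausdorff distance from $s^{-1}\bar B_s(q)$ to $B$ is at most $\delta$.

\begin{proposition}[Neck estimate]\label{p:neck}
There is $\delta=\delta(n,Y)>0$ such that for each $\tau\in(0,1)$ there is $M=M(n,Y,\tau)$ with the following property.

Let $X\in\Alex^n(-\delta)$, $0<r\le\delta\tau$ and $0<\epsilon\le\frac12$. Let $A\subseteq\Theta^k_\epsilon\cap B_r(p)$ be finite, and let $w:A\to(0,r/\tau]$. Assume that the balls $B_{\tau w(q)}(q)$ are disjoint, and that $(q,s)$ is $\delta$-modelled on $Y$ for $w(q)\le s\le1$. Then
\[
\sum_{q\in A}w(q)^k\le\epsilon^{-M}r^k .
\]
\end{proposition}

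\begin{proof}
In this proof $c$ and $C$ may depend on $Y$, but not on $\delta$ or $\tau$. The symbol $\varkappa$ denotes quantities that tend to $0$ with $\delta$. Put $\eta=\delta\epsilon^2$. A factor $C(\tau\eta)^{-C}$ is at most a fixed power of $1/\epsilon$, and we call such a factor \emph{polynomial}.

By volume comparison, only polynomially many $q\in A$ have $w(q)>\eta^4r$. We discard them, and divide the rest into polynomially many sets of diameter at most $\eta^2$. Thus we may assume that
\begin{equation}\label{e:small}
\diam A\le\eta^2,\qquad w\le\eta^4r .
\end{equation}

(Step 1: model functions.) Write $Y=\R^j\times Y'$, where $Y'$ contains no line. Let $\nu_0,\dots,\nu_j$ be the unit vertices of a regular simplex centered at $0\in\R^j$. If $j=0$, put $\nu_0=0$.

There are unit vectors $\zeta_1,\dots,\zeta_N\in Y'$ with
\[
h:=-\tfrac1N\sum\langle\zeta_i,\cdot\rangle\le-c|\cdot| .
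\]
Indeed, the space of directions of $Y'$ has diameter less than $\pi$. By the Bishop--Gromov inequality, the mean over that space of the cosine of the distance to any given point is positive. We approximate this mean uniformly by a finite one. If $Y'$ is a point, put $h=0$. Let $\bar f_a(t,y)=\langle\nu_a,t\rangle+h(y)$ on $Y$.

Fix a point of $A$. In its unit ball choose points $y_a$ and $y_i'$ corresponding to $-\frac12\nu_a$ and $\frac12\zeta_i$, and put
\[
f_a=|y_a\,\cdot|+\tfrac1N\sum|y'_i\,\cdot| .
\]
We omit the first term if $j=0$, and the second if $Y'$ is a point. Near $A$ these functions satisfy $f_a''\le C$ along shortest paths. Define $G$ and an $\R^j$-valued map $u$ by $f_a=G+\langle\nu_a,u\rangle$. We claim the following.

\begin{enumerate}
\item[(M)] For $q\in A$ and $w(q)\le s\le\sqrt\delta$, there is a pointed $\varkappa$-isometry $s^{-1}\bar B_s(q)\to B$ under which $(f_a-f_a(q))/s$ is $\varkappa$-close to $\bar f_a$ for all $a$.
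\end{enumerate}

To see this, take a sequence with $\delta\to0$. Radial contraction from scale $1$ to scale $s$ subconverges to a noncontracting self-map of $B$, and hence to an isometry. We use this isometry to identify the two limits. Let $y$ be one of the chosen points and let $x\in\bar B_1(q)$. Denote their contractions by $y_s$ and $x_s$. Then
\[
\tilde\angle yqx\le\tilde\angle yqx_s\le\tilde\angle y_sqx_s,
\]
and the outer terms have the same limit. This determines the limit of $(|yx_s|-|yq|)/s$. The points $x_s$ become dense, so (M) follows.

Since $\min_a\bar f_a\le-c|\cdot|$ on $Y$, statement (M) gives
\begin{equation}\label{e:N1}
\min_a\big(f_a(x)-f_a(q)\big)\le-c|qx|\qquad\text{if }w(q)\le|qx|\le\sqrt\delta .
\end{equation}
Now let $q,q_*\in A$ with $d=|qq_*|\ge\max(w(q),w(q_*))$. The model of $G$ is $h\le0$. Applying (M) at both points gives $|G(q)-G(q_*)|\le\varkappa d$. So $q_*$ has $Y'$-component at most $\varkappa d$ when viewed from $q$. Hence
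\begin{equation}\label{e:N2}
|u(q)-u(q_*)|\ge\tfrac12|qq_*| .
\end{equation}

(Step 2: straight directions.) Let $q\in A$. Call $x\in B_{\sqrt\delta}(q)$ \emph{straight at $q$} if $\angle xqx'\ge\pi-C_1\sqrt\eta$ for some $x'$. Here $C_1=C_1(n,Y)$ is large enough for Steps 3 and 5.

Write $T_q=\R^k\times C(\Sigma)$, and let $z,z'$ be the $C(\Sigma)$-components of $\uparrow_q^x$ and $\uparrow_q^{x'}$. Since $\diam\Sigma\le\pi-\epsilon$,
\[
(1-\cos\epsilon)(|z|^2+|z'|^2)\le2+2\cos\angle xqx'\le C\eta .
\]
So $\uparrow_q^x$ is $\varkappa$-close to a unit vector $e\in\R^k$. In particular no point is straight if $k=0$.

The map $u$ is a linear combination of the functions $|y_a\,\cdot|$, and each $y_a$ has an almost opposite point. By \cite[Lemma 5.6]{BGP},
\[
|y_ax|-|y_aq|=-|qx|\big(\langle\uparrow_q^{y_a},\uparrow_q^x\rangle+O(\varkappa)\big).
\]
The function $\langle\uparrow_q^{y_a},\cdot\rangle$ is linear on $\R^k$. Thus there is a linear map $\Lambda_q:\R^k\to\R^j$, of norm at most $C$, such that for every straight $x$,
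\begin{equation}\label{e:Lambda}
u(x)-u(q)=|qx|\big(\Lambda_qe+O(\varkappa)\big).
\end{equation}

(Step 3: a convex set of slopes.) Fix $q\in A$, and put $w=w(q)$ and $R=w/\eta^2$. By \eqref{e:small}, $R^2\le w$ and $R\le\eta^2r$. For $z\in\R^j$ with $|z|\le R$, define
\[
\phi(z)=\max_{x\in\bar B_{\sqrt\delta}(q)}\ \min_a\big(f_a(x)-f_a(q)-\langle\nu_a,z\rangle\big),
\]
and let $x_z$ be a maximizer.

Testing with $x=q$ and using \eqref{e:N1} gives $|qx_z|\le C(|z|+w)$. Apply (M) at this scale. We find that $|\phi(z)|\le\varkappa(|z|+w)$, and that $x_z$ corresponds to $(z,o)\in Y$ with error $\varkappa(|z|+w)$.

By semiconcavity along shortest paths between maximizers, $\phi$ satisfies the concavity inequality up to an error $CR^2\le Cw$. By Carath\'eodory's theorem, its concave envelope $\hat\phi$ satisfies $\phi\le\hat\phi\le\phi+Cw$. Put
\[
D_q=\{\xi\in\R^j:\ \hat\phi(z)+\xi\cdot z\le\hat\phi(0)+w\ \text{ for all }|z|\le R\}.
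\]
This is a convex body contained in $B_\varkappa(0)$. Its support function at a unit vector $V$ is
\[
\inf_{0<L\le R}\frac{\hat\phi(0)+w-\hat\phi(LV)}L ;
\]
see \cite[Section 23]{Ro}.

Suppose that $D_q$ has width less than $\eta$ in the direction $V$. Choose nearly optimal values of $L$ for $V$ and for $-V$, and let $L$ be the smaller one. By concavity,
\[
w-\Delta_{LV}\hat\phi(0)\le\eta L .
\]
In particular $w\le\eta L$. Let $\mu$ be a midpoint of $x_{LV}$ and $x_{-LV}$. Then
\[
\min_a\big(f_a(\mu)-f_a(q)\big)\ge\tfrac12\big(\phi(LV)+\phi(-LV)\big)-Cw\ge-C\eta L .
\]
By \eqref{e:N1}, $|q\mu|\le C\eta L$. Both endpoints are at distance $(1+O(\varkappa))L$ from $q$, so $x_{LV}$ is straight at $q$. By \eqref{e:Lambda}, $\Lambda_qe=V+O(\varkappa)$ for some unit vector $e\in\R^k$.

Let $V_1,\dots,V_l$ be the principal directions of the John ellipsoid of $D_q$ whose semiaxes are less than $\eta/(2j)$. If $j=0$, put $l=0$. In these directions $D_q$ has width less than $\eta$. So there are unit vectors $e_i\in\R^k$ with $\Lambda_qe_i=V_i+O(\varkappa)$. They are independent, and hence $l\le k$.

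Choose a coordinate splitting $z=(z',z'')\in\R^l\times\R^{j-l}$ such that $z\mapsto z'$ has Jacobian at least $c$ on the span of the $V_i$. Then $z\mapsto z''$ has the same Jacobian on the orthogonal complement. So the projection of $D_q$ to $\R^{j-l}$ contains a ball of radius $c\eta$.

If $l=k$, then the $e_i$ form a basis of $\R^k$. In that case \eqref{e:Lambda} gives
\begin{equation}\label{e:straight}
|u'(x)-u'(q)|\ge c_2|qx|\qquad\text{for every $x$ that is straight at $q$,}
\end{equation}
with a constant $c_2=c_2(n,Y)\le1$.

Divide $A$ into polynomially many classes. Within a class, we require that $l$ and the splitting are constant, and that the projections of the sets $D_q$ contain a common ball of radius $c\eta$. From now on $A$ is one class.

(Step 4: separation.) We claim that if $q,q_*\in A$, $w(q_*)\le w(q)$ and $|u'(q)-u'(q_*)|\le w(q)$, then
\begin{equation}\label{e:sep}
|qq_*|\le w(q)/\eta^2 .
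\end{equation}
Suppose instead that $d=|qq_*|>R=w(q)/\eta^2$.

For $\xi\in D_q$, the function $F_\xi=G+\xi\cdot u$ is a convex combination of the $f_a$. If $|qx|\le cR$ and $z=u(x)-u(q)$, then $G(x)-G(q)\le\phi(z)$. Hence $F_\xi(x)-F_\xi(q)\le Cw(q)$. Semiconcavity along a shortest path from $q$ to $q_*$, together with \eqref{e:small}, gives
\[
F_\xi(q_*)-F_\xi(q)\le Cd\,\big(w(q)/R+d\big)\le C\eta^2d .
\]
The same holds with the two points exchanged, for $\xi_*\in D_{q_*}$. Adding the two inequalities,
\[
(\xi-\xi_*)\cdot\big(u(q_*)-u(q)\big)\le C\eta^2d .
\]
We may choose $\xi''-\xi_*''$ to be any vector of length $c\eta$. Since $|u'(q_*)-u'(q)|\le\eta^2d$, it follows that $|u(q_*)-u(q)|\le C\eta d$. This contradicts \eqref{e:N2}.

(Step 5: summation.) For $t\in\R^l$, put
\[
A_t=\{q\in A:\ |u'(q)-t|\le\tfrac14c_2\tau w(q)\}.
\]
Any two points of $A_t$ satisfy \eqref{e:sep}. By disjointness and volume comparison, $A_t$ has only polynomially many points with $w(q)\in[\rho/2,\rho]$, for each $\rho$. The set $A_t$ is empty unless $t$ lies in a fixed ball of radius $Cr$. Integrating in $t$, we find
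\[
\sum_{w(q)\in[\rho/2,\rho]}w(q)^l\le\epsilon^{-M}r^l .
\]
If $l<k$, multiply by $\rho^{k-l}$ and sum over dyadic $\rho\le r$. This proves the proposition in that case.

If $l=k$, it suffices to bound $|A_t|$ polynomially and integrate in $t$. Let $q_0\in A_t$ have the smallest value of $w$. Every other $q\in A_t$ satisfies
\begin{equation}\label{e:range}
\tau w(q)\le|q_0q|\le w(q)/\eta^2,\qquad|u'(q_0)-u'(q)|\le\tfrac12c_2|q_0q| .
\end{equation}
By \eqref{e:straight}, $q_0$ is not straight at $q$.

For $s\in\{4^{-i}:i\ge0\}$, let $P(s)$ be the largest cardinality of a subset of $\bar B_s(q_0)$ with mutual distances at least $\eta s(1+s)$. Radial contraction shows that $P(4s)\le P(s)\le C\eta^{-n}$. The factor $1+s$ absorbs the curvature error. So $P(4s)<P(s)$ for at most $C\eta^{-n}$ values of $s$.

If $P(4s)=P(s)$, then the contraction of a largest subset of $\bar B_{4s}(q_0)$ is $2\eta s$-dense in $\bar B_s(q_0)$. Any $q$ with $s/4\le|q_0q|\le s$ then lies within $2\eta s$ of a point one quarter of the way along a shortest path from $q_0$. So $q_0$ is straight at such a $q$.

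It follows that the distances $|q_0q|$, for $q\in A_t\setminus\{q_0\}$, lie in at most $C\eta^{-n}$ intervals $[s/4,s]$. By \eqref{e:range}, the points belonging to one interval are $\frac14\tau\eta^2s$-separated in $\bar B_s(q_0)$. So there are polynomially many of them.
\end{proof}

\subsection{A maximal counterexample}

\begin{proof}[Proof of Theorem \ref{t:poly}]
By Lemma \ref{l:split}, it suffices to prove the estimate for $\Theta^k_\epsilon$. Suppose that it fails for some $k$.

(Step 1.) Call a sequence $(X_i,p_i,r_i,\epsilon_i)$ \emph{wild} if $X_i\in\Alex^n(-\kappa_i)$ with $\kappa_i\to0$, $r_i\to0$, $\epsilon_i\le\frac12$, and
\[
\cH^k(\Theta^k_{\epsilon_i}\cap B_{r_i}(p_i))>\epsilon_i^{-M_i}r_i^k\qquad\text{for some }M_i\to\infty .
\]
Wild sequences exist. Indeed, take a unit ball in which the measure exceeds $\epsilon^{-i}$, and cover it by $Ci^n$ balls of radius $1/i$. Choose the one of largest measure, and enlarge the metric by the factor $\sqrt i$.

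Let $\cW$ be the set of pointed Gromov--Hausdorff limits of the balls $\bar B_1(p_i)$ along wild sequences. By a diagonal argument, $\cW$ is compact. If $B\in\cW$, then every concentric subball of $B$, rescaled to radius one, also belongs to $\cW$.

Write $B\preceq B'$ if there is a noncontracting map $B\to B'$ that preserves the distance to the center. This is a closed partial order on $\cW$. By compactness and Zorn's lemma, $\cW$ has a maximal element $B$. Radial contraction and maximality show that $B$ is isometric to each of its rescaled concentric subballs. So $B$ is the unit ball of a nonnegatively curved cone $Y$.

Let $\delta=\delta(n,Y)$ be as in Proposition \ref{p:neck}, and fix a wild sequence converging to $B$. For large $i$ and $q\in B_{r_i}(p_i)$, let $w(q)\in[0,1)$ be the least number such that $(q,s)$ is $\delta$-modelled on $Y$ for all $s\in(w(q),1]$. If $w(q)>0$, then by continuity the rescaled ball of radius $w(q)$ is at distance exactly $\delta$ from $B$.

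(Step 2.) We claim that there are $\tau\in(0,1)$ and $M'$ such that, for all large $i$,
\begin{equation}\label{e:tame}
\cH^k(\Theta^k_{\epsilon_i}\cap B_\rho(q))\le\epsilon_i^{-M'}\rho^k\qquad\text{for }q\in B_{r_i}(p_i)\text{ and }0<\rho\le10\tau w(q).
\end{equation}
Otherwise, there are violations along a subsequence with $\tau\to0$ and $M'\to\infty$. Rescaling by $1/w(q)$ turns them into a wild sequence centered at the points $q$. Let $B'\in\cW$ be a limit of its unit balls. The original balls $\bar B_1(q)$ converge to $B$, so radial contraction gives $B\preceq B'$. By maximality, $B'=B$. But $B'$ is at distance $\delta$ from $B$. This proves the claim.

(Step 3.) Fix a large $i$. If some $q\in B_{r_i}(p_i)$ had $5\tau w(q)\ge r_i$, then \eqref{e:tame} with $\rho=2r_i$ would contradict wildness. So $w\le r_i/\tau$ on $B_{r_i}(p_i)$.

For small $\sigma>0$, put $w_\sigma=\max(w,\sigma)$. By Vitali's lemma there is a finite set $A\subseteq\Theta^k_{\epsilon_i}\cap B_{r_i}(p_i)$ such that the balls $B_{\tau w_\sigma(q)}(q)$, $q\in A$, are disjoint and their fivefold enlargements cover $\Theta^k_{\epsilon_i}\cap B_{r_i}(p_i)$. Proposition \ref{p:neck} gives
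\[
\sum_{q\in A}w_\sigma(q)^k\le\epsilon_i^{-M}r_i^k .
\]
On the enlarged balls with $w(q)\ge\sigma$, we use \eqref{e:tame}. The other enlarged balls have diameter at most $10\sigma$, and we use them directly as covering sets. Hence the Hausdorff premeasure at scale $10\sigma$ satisfies
\[
\cH^k_{10\sigma}(\Theta^k_{\epsilon_i}\cap B_{r_i}(p_i))\le C\epsilon_i^{-M-M'}r_i^k .
\]
Letting $\sigma\to0$ contradicts wildness.
\end{proof}

\section{Sharpness of the Exponent}\label{s:example}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $m=n-k\ge2$, and let $\beta,h>0$ be small. Let $\phi$ be the piecewise linear function that agrees with $\beta t^2$ on $h\mathbb Z$. Put
\[
W=\{y\in\R^m:\ y_m\ge\phi(y_1)+\dots+\phi(y_{m-1})\}.
\]
Let $X\in\Alex^n(0)$ be the product of $\R^k$ with the double of $W$, based at the origin $p$. If $\beta$ is small, then $B_2(p)$ is $(n,\delta)$-splitting for all small $h$.

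The set $W$ has at least $ch^{1-m}$ vertices in $B_{1/2}$. At each of them, the normal cone contains a round cone of angular radius $a=c\beta h$. So all directions of $W$ at that vertex lie within $\frac\pi2-a$ of a nearly vertical direction $e$.

Let $e'$ be the mirror image of $e$ in the double. Every direction $\xi$ of the double lies on a broken arc from $e$ to $e'$ that passes through a boundary direction and has length at most $\pi-2a$. Thus $|\xi e|+|\xi e'|\le\pi-2a$. By the triangle inequality, the space of directions has diameter at most $\pi-2a$.

Therefore $\theta\ge2a$ along the product of each such vertex with $\R^k$. For any $s\ge0$ we get
\[
\int_{\cS^k\cap B_1(p)}\theta^s\,d\cH^k\ge c\,h^{1-m}(c\beta h)^s .
\]
If $s<m-1$, the right side tends to infinity as $h\to0$.
\end{proof}

\end{document}
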